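\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\RP}{{\mathbb {RP}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\Ver}{{\mathcal V}}
\newcommand{\Or}{\mathrm{Or}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\begin{document}

\title[Non-resultant quadratic systems in $\R^3$]{Non-resultant quadratic systems in $\R^3$ and the convex hull of the Veronese surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, based on convexity, of Vassiliev's formulas for the Betti numbers of the spaces of systems of real ternary quadratic forms without common non-trivial zeros. The proof works over any field of characteristic other than $2$.
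\end{abstract}

\maketitle

\section{Introduction}

A system of quadratic forms in $\R^3$ is {\em non-resultant} if the origin is its only common zero. V.~A.~Vassiliev \cite{Vas} found the rational cohomology of the spaces of such systems by means of a simplicial resolution of the resultant variety, built from ten families of subsets of $\RP^2$; see also \cite{orcom}. At the end of \cite{Vas} he asked for a more direct proof. We give one here, using no results of these papers. Its setting is the standard correspondence between quadratic maps and affine sections of the cone of positive semidefinite matrices, see \cite[Ch.~II]{Barv}. Its starting point is the theorem of Finsler and Calabi \cite{Fin}, \cite{Cal} that a non-resultant pair of forms has a definite linear combination, which is reproved below as Lemma \ref{calabi}.

Write $W$ for the six-dimensional space of quadratic forms in $\R^3$, and $X_k = W^k \sm \Sigma$ for the set of non-resultant systems of $k$ forms. Fix a field $\F$ of characteristic $\neq 2$. For $\F=\Q$ the following is the main theorem of \cite{Vas}.

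\begin{theorem}
\label{main}
The cohomology $H^*(X_k,\F)$ has Poincar\'e polynomial
\begin{align}
&(1+t^{k-1})(1+t^{3k-9}+t^{5k-14}) && \text{if $k \ge 4$ is even}, \label{even}\\
&1+t^{k-1}+t^{3k-7}(1+t^{k-5})(1+t^{2k-3}) && \text{if $k \ge 3$ is odd}, \label{odd}
\end{align}
and $1+t$ if $k=2$.
\end{theorem}

\begin{example}
\label{refl}
For a unit vector $u \in \R^3$, consider the quadratic map
$$f_u:\R^3 \to \R^3, \qquad f_u(x) = |x|^2u - 2\langle x,u\rangle x .$$
It is non-resultant, since $|f_u(x)|=|x|^2$. Let $V_3(\R^k)$ be the Stiefel manifold of linear isometric embeddings $B:\R^3 \to \R^k$. As $f_{-u}=-f_u$, the systems $B \circ f_u$ define a map to $X_k$ from the manifold
$$M_k = \bigl(S^2 \times V_3(\R^k)\bigr)\big/\,(u,B) \sim (-u,-B).$$
We shall see that the summand $1+t^{k-1}$ in Theorem \ref{main} comes from the systems $x \mapsto |x|^2v$, $v \in S^{k-1}$, and everything else comes from $M_k$.
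\end{example}

\section{First reductions}

\subsection{Cohomology with compact supports}

All spaces below are locally closed subsets of manifolds, and the coefficients are in $\F$. We call a space {\em negligible} if its cohomology with compact supports $H^*_c$ vanishes in all degrees. We need three standard facts, see e.g. \cite{Bre}.

\begin{itemize}
\item[(N1)] A closed subset $K$ of a space $L$ gives an exact sequence
$$\dots \to H^i_c(L \sm K) \to H^i_c(L) \to H^i_c(K) \to \dots .$$
Hence a half-open interval is negligible. So is the complement of an embedded $\RP^2$ in a closed ball, because $\RP^2$ is acyclic over $\F$.

\item[(N2)] A continuous map $L \to L'$ gives the Leray spectral sequence $H^p_c(L',{\mathcal H}^q) \Rightarrow H_c^{p+q}(L)$, where the stalks of ${\mathcal H}^q$ are the groups $H^q_c$ of the fibers. Hence $L$ is negligible if all fibers are.

\item[(N3)] If the total space of a principal $O(m)$-bundle, $m \le 2$, is negligible, then so is the base. Indeed, the groups $H^*_c$ of a space inject into those of a double covering by transfer. The lowest non-zero one injects into $H^*_c$ of any oriented circle bundle over this space, by the Gysin sequence.
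\end{itemize}

\subsection{Systems and flats}

Let $\Sym$ be the space of real symmetric $3 \times 3$ matrices with the scalar product $\langle P,Q \rangle = \tr PQ$. Consider the subsets
$$\Ver \subset C \subset \Aff \subset \Sym ,$$
where $\Aff \cong \R^5$ is the hyperplane $\tr Q=1$, the convex body $C$ consists of its positive semidefinite matrices, and $\Ver = \{xx^\top : |x|=1\} \cong \RP^2$ is the Veronese surface. Thus $\Ver$, $\partial C \sm \Ver$ and the interior of $C$ consist of the matrices in $C$ of ranks $1$, $2$ and $3$ respectively. Affine subspaces of $\Aff$ will be called {\em flats}.

We identify a system $f \in W^k$ with the linear map $A:\Sym \to \R^k$ such that $f(x)=A(xx^\top)$. Its flat is $\Pi_A = \Aff \cap \ker A$; it may be empty. The system is non-resultant exactly when $\Pi_A \cap \Ver = \varnothing$. Split $X_k$ into an open and a closed part,
$$U = \{A : \Pi_A \cap C = \varnothing\}, \qquad Y = X_k \sm U .$$

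\begin{lemma}
\label{defin}
$U$ is homotopy equivalent to $S^{k-1}$, and the homomorphism $H_*(U) \to H_*(X_k)$ is injective.
\end{lemma}

\begin{proof}
Fix $Q_0 \in \Ver$ and put $A_t(Q) = A\bigl((1-t)Q + t(\tr Q)Q_0\bigr)$, $0 \le t \le 1$. By convexity $A_t(C) \subset A(C)$, so this is a deformation retraction of $U$ onto the set of maps $Q \mapsto (\tr Q)v$, $v \ne 0$. Therefore $A \mapsto A(Q_0)$ is a homotopy equivalence $U \to \R^k \sm 0$. It extends to $X_k$ by the same formula, which gives the injectivity.
\end{proof}

\begin{theorem}
\label{struct}
There is a closed subset $Z \subset Y$ such that

1. $Y \sm Z$ is negligible;

2. $Z$ is an open subset of the manifold of linear maps $\Sym \to \R^k$ of rank $3$;

3. for $k \ge 3$, the map $(u,B) \mapsto B \circ f_u$ defines a homotopy equivalence $M_k \to Z$.
\end{theorem}

This theorem is proved in \S\S \ref{prelim}--\ref{calc}.

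\subsection{Theorem \ref{struct} implies Theorem \ref{main}}

By item 1, $H^*_c(Y) \cong H^*_c(Z)$. Apply (N1) to $Y \subset X_k$, and Poincar\'e duality to the open sets $U, X_k \subset \R^{6k}$. By Lemma \ref{defin} we obtain short exact sequences
$$0 \to H_i(S^{k-1}) \to H_i(X_k) \to H_c^{6k-i}(Z) \to 0 .$$
If $k=2$, then $Z$ is empty by item 2, and we are done.

Let $k \ge 3$. Then $Z$ is a submanifold of codimension $3(k-3)$ in $W^k$, with normal spaces $\operatorname{Hom}(\ker A, \operatorname{coker} A)$. Poincar\'e duality on $Z$ gives
\begin{equation}
\label{split}
H_i(X_k) \cong H_i(S^{k-1}) \oplus H_{i-(3k-9)}(Z,\Or),
\end{equation}
where $\Or$ is the orientation local system of $Z$. The bundles of kernels, images and cokernels over $Z$ have the same first Stiefel--Whitney class $\omega$, so $w_1(Z) = (k-3)\omega+3\omega = k\omega$. Over $S^2 \times V_3(\R^k)$ the bundle of images is trivialized by the three columns of $B$, and the involution $\iota(u,B) = (-u,-B)$ reverses all of them. Thus $\omega$ restricts to the class of the double covering $S^2 \times V_3(\R^k) \to M_k$. By item 3, $H_*(Z,\Or)$ is therefore the $(-1)^k$-eigenspace of $\iota_*$ in $H_*(S^2) \otimes H_*(V_3(\R^k))$.

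The map $u \mapsto -u$ acts on $H_0(S^2)$ by $1$ and on $H_2(S^2)$ by $-1$. Recall also that for odd $l \ge 3$ the manifold $V_2(\R^l)$ has the homology of $S^{2l-3}$, being a sphere bundle over $S^{l-1}$ with Euler number $2$.

\medskip
{\em Even $k$.} The fibration $V_3(\R^k) \to S^{k-1}$ has fiber $V_2(\R^{k-1})$. Its spectral sequence degenerates, since $k-1$ and $2k-5$ are both odd. The map $B \mapsto -B$ is homotopic to the identity, as $-1 \in SO(k)$. So the $1$-eigenspace of $\iota_*$ is $H_0(S^2) \otimes H_*(V_3(\R^k))$, with Poincar\'e polynomial $(1+t^{k-1})(1+t^{2k-5})$. Now (\ref{split}) gives (\ref{even}).

\medskip
{\em Odd $k$.} The fibration $V_3(\R^k) \to V_2(\R^k)$ is the sphere bundle of an oriented vector bundle of odd rank $k-2$. Its Euler class over $\F$ is zero, and the Gysin sequence becomes
$$0 \to H_{i-(k-3)}(S^{2k-3}) \to H_i(V_3(\R^k)) \to H_i(S^{2k-3}) \to 0 .$$
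Rotating the first two columns of $B$ in their plane, we deform $B \mapsto -B$ to the fiberwise antipodal map. This map acts by $-1$ on the left term and by $1$ on the right one. So the $(-1)$-eigenspace of $\iota_*$ has Poincar\'e polynomial $(t^{k-3}+t^2)(1+t^{2k-3})$, and (\ref{split}) gives (\ref{odd}). \qed

\section{Preliminary facts on admissible flats}
\label{prelim}

\begin{definition}
A flat is {\em admissible} if it meets $C$ but not $\Ver$. A {\em framed} flat is a flat with an ordered orthonormal basis of the space of vectors parallel to it. We write $E_m$ for the space of framed admissible flats of dimension $m$.
\end{definition}

Thus $Y$ consists of the systems with admissible flats. The next lemma removes $k$ from the problem.

\begin{lemma}
\label{transfer}
Let $m \le 2$, and let $E \subset E_m$ be a closed $O(m)$-invariant subset. If $E$ is negligible, then so is $\{A \in W^k : \Pi_A \in E/O(m)\}$.
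\end{lemma}

\begin{proof}
The systems with a given non-empty flat $\Pi$ are the injective linear maps $\Sym/\operatorname{span}\Pi \to \R^k$. They form a locally trivial bundle over the manifold of all framed $m$-dimensional flats. This manifold is homotopy equivalent to $V_m(\R^5)$, hence simply connected. So the sheaves ${\mathcal H}^q$ of this bundle are constant, and by the spectral sequence in (N2) the part of it lying over $E$ is negligible. It remains to forget the frames and use (N3).
\end{proof}

Let $P \in C$ have rank $2$, and let $e$ be a unit vector in its kernel. The linear function $h_P(Q) = e^\top Qe$ on $\Sym$ does not depend on the sign of $e$ and depends continuously on $P$. It is non-negative on $C$, and its zero set in $C$ is
$$D_P = \{Q \in C : Qe=0\}.$$
This is the set of positive semidefinite operators of trace $1$ on $e^\perp$. It is a round disc in the plane $\{Q \in \Aff : Qe=0\}$; its boundary circle lies in $\Ver$, and its interior contains $P$. We note two properties.

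\begin{itemize}
\item[(C1)] Every ray from $P$ in the plane of $D_P$ meets $\Ver$. In particular, an admissible flat through $P$ has no other point in this plane.

\item[(C2)] If $\tr \xi=0$ and $h_P(\xi)>0$, then $P+\varepsilon\xi$ is an interior point of $C$ for small $\varepsilon>0$. Indeed, its least eigenvalue is $\varepsilon h_P(\xi)+O(\varepsilon^2)$.
\end{itemize}

\begin{lemma}[Finsler, Calabi]
\label{calabi}
Admissible flats have dimension at most $2$.
\end{lemma}

\begin{proof}
Otherwise there is a three-dimensional admissible flat $\Pi$. Take $P \in \Pi \cap \partial C$. By (C1) we can project $\Aff$ along $\Pi$ onto the plane of $D_P$. The image of $\Ver$ misses $P$, so a further radial projection from $P$ retracts $\Ver$ onto the circle $\partial D_P$. This is impossible, since $\pi_1(\RP^2)$ is finite.
\end{proof}

The following form of the Lagrange multiplier rule is our main tool.

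\begin{lemma}
\label{lagr}
Let $\Pi$ be an admissible flat and $n$ a unit vector parallel to it. There is exactly one point $P \in \Pi \cap \partial C$ such that
\begin{equation}
\label{mult}
h_P(n) \ge 0, \qquad h_P(\tau)=0 \ \text{ for all } \tau \parallel \Pi,\ \tau \perp n .
\end{equation}
This point depends continuously on $(\Pi,n)$.
\end{lemma}

\begin{proof}
All points of $\Pi \cap \partial C$ have rank $2$. Condition (\ref{mult}) says that $h_P = \lambda \langle n,\cdot\rangle$ on vectors parallel to $\Pi$, for some $\lambda \ge 0$.

Let $P$ minimize $\langle n,\cdot\rangle$ on $\Pi \cap C$; then $P \in \partial C$. If (\ref{mult}) failed, some $\xi \parallel \Pi$ would satisfy $h_P(\xi)>0>\langle n,\xi\rangle$, and (C2) would contradict the minimality.

Conversely, let $P$ satisfy (\ref{mult}). Any other point $Q \in \Pi \cap C$ lies outside $D_P$ by (C1), so $0<h_P(Q)=\lambda\langle n,Q-P\rangle$. Thus $P$ is the only minimum point, which proves uniqueness.

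Finally, the graph of the map $(\Pi,n) \mapsto P$ is given by closed conditions and $\partial C$ is compact, so this map is continuous.
\end{proof}

\section{Calculation for points, lines and planes}
\label{calc}

\subsection{Points and lines}

\begin{proposition}
\label{lines}
The spaces $E_0$ and $E_1$ are negligible.
\end{proposition}

\begin{proof}
The space $E_0 = C \sm \Ver$ is a closed ball with $\RP^2$ removed, so (N1) applies.

Lemma \ref{lagr} defines a map $E_1 \to \partial C \sm \Ver$. Let $D^4$ be the closed hemisphere of traceless unit vectors $n$ with $h_P(n) \ge 0$. The fiber over $P$ consists of those $n \in D^4$ for which the line $P+\R n$ misses $\Ver$. It suffices to require this of the ray $P+\R_+n$: if the opposite ray meets $\Ver$, then it does so at a point with $h_P \le 0$, that is, in $D_P$, and by (C1) both rays meet $\Ver$. So the fiber is the complement in $D^4$ of the image of $\Ver$ under the radial projection from $P$. This projection is injective, because $\Ver$ lies on the unit sphere of $\Sym$ and $|P|<1$. The fiber is again a closed ball with $\RP^2$ removed, and $E_1$ is negligible by (N2).
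\end{proof}

\subsection{Planes}

Let $T$ be the space of pairs $(P,\tau)$, where $P \in C$ has rank $2$ and $\tau$ is a traceless unit vector in $\Sym$ with $h_P(\tau)=0$ and $\tau e \ne 0$. As before, $e$ is a unit vector in $\ker P$.

For a framed plane $(\Pi,\tau,n) \in E_2$, take the point $P$ that Lemma \ref{lagr} assigns to $(\Pi,n)$. Then $(P,\tau) \in T$ by (\ref{mult}) and (C1). In this way $E_2$ is identified with the space of triples $(P,\tau,n)$ such that $(P,\tau) \in T$, $n$ is a traceless unit vector orthogonal to $\tau$, and
\begin{equation}
\label{cond}
h_P(n) \ge 0, \qquad xx^\top \notin \operatorname{span}(P,\tau,n) \ \text{ for all } x \ne 0 .
\end{equation}

\begin{proposition}
\label{planes}
$E_2$ is the disjoint union of two open subsets $E^-$ and $E^+$ such that $E^-$ is negligible, and $E^+ \to T$ is a locally trivial bundle with contractible fiber. On $E^+$ we have $h_P(n)>0$.
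\end{proposition}

\begin{proof}
We first put $(P,\tau) \in T$ into a normal form. The non-zero vector $\tau e$ lies in the plane $e^\perp$, on which $P$ is positive definite. Hence this plane has a basis $a,b$, unique up to signs, such that $P=aa^\top+bb^\top$ and $\tau e=\gamma a$, $\gamma \ne 0$. The last equation shows that
$$\tau = \alpha\, aa^\top + \beta(ab^\top+ba^\top) + \mu\, bb^\top + \gamma(ae^\top+ea^\top)$$
for some $\alpha,\beta,\mu$. Adding the vector $c=\frac12(\alpha-\mu)a+\beta b+\gamma e$, we get a basis of $\R^3$ such that
$$P=aa^\top+bb^\top, \qquad \tau=\mu P+ac^\top+ca^\top .$$
It is determined up to the changes $(a,c) \mapsto (-a,-c)$ and $b \mapsto -b$, and can be chosen continuously near any point of $T$.

Let $g$ be the matrix with columns $a,b,c$. For $Q=g\,(q_{ij})\,g^\top \in \Sym$ put
$$\zeta=q_{11}-q_{22}+2iq_{12}, \quad r=q_{23}, \quad s=q_{33}, \qquad \delta=s\,(|\zeta|-\re\zeta)-2r^2 .$$
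Both sign changes act by $(\zeta,r,s) \mapsto (\bar\zeta,-r,s)$ and preserve $\delta$. Also $h_P=\gamma^2s$. The linear map $(\zeta,r,s):\Sym \to \C \times \R^2$ is onto, with kernel $\operatorname{span}(P,\tau)$. It therefore identifies the traceless unit vectors $n \perp \tau$ with the rays in $\C \times \R^2$.

For $x=x_1a+x_2b+x_3c$, this map sends $xx^\top$ to
$$\bigl((x_1+ix_2)^2,\ x_2x_3,\ x_3^2\bigr),$$
which is non-zero if $x \ne 0$. Since $|\zeta|-\re\zeta=2x_2^2$ and the sign of $x_3$ is free, these points fill exactly the cone $\{s \ge 0,\ \delta=0\}$. Thus (\ref{cond}) says that $s(n) \ge 0$ and that neither $n$ nor $-n$ is sent to this cone. If $s(n) \ge 0$ and $-n$ is sent there, then $s(n)=r(n)=0$, and $n$ is sent there too. So (\ref{cond}) is equivalent to
$$s(n) \ge 0, \qquad \delta(n) \ne 0 .$$
Define $E^-$ and $E^+$ by the sign of $\delta(n)$.

On $E^-$ we have $r \ne 0$. Normalizing the rays by $r=\pm1$, we see that each fiber of $E^- \to T$ consists of two copies of
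$$\{(\zeta,s) : s \ge 0,\ s\,(|\zeta|-\re\zeta)<2\}.$$
For every $\zeta$ the values of $s$ form a half-open interval, possibly infinite. By (N1) and (N2), these fibers and hence $E^-$ are negligible.

On $E^+$ we have $s>0$. Normalizing by $s=1$, we obtain local trivializations of $E^+ \to T$ with the fiber
$$\{(\zeta,r) : 2r^2<|\zeta|-\re\zeta\}.$$
Shrinking $r$ to $0$ deforms this fiber onto the contractible set $\C \sm [0,\infty)$.
\end{proof}

\subsection{The homotopy type of $E^+$}

The system $f_u$ of Example \ref{refl} is the linear map $Q \mapsto (\tr Q)u-2Qu$. Its flat is the plane
$$\Pi_u=\{Q \in \Aff : Qu=u/2\},$$
which is parallel to the traceless symmetric matrices annihilating $u$. It misses $\Ver$ and contains $(uu^\top+vv^\top)/2 \in C$ for any unit vector $v \perp u$, so it is admissible. These planes form a copy of $\RP^2=S^2/\pm$. Let $E^0 \subset E_2$ consist of the planes $\Pi_u$ with all their frames.

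\begin{proposition}
\label{model}
$E^0$ is a connected subset of $E^+$, and the inclusion is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $G=V_2(\R^3)/\pm$ be the space of orthonormal pairs $(e,v)$ taken up to a common sign. Map $T$ to $G$ by $(P,\tau) \mapsto \pm(e,\tau e/|\tau e|)$. This map commutes with $SO(3)$, which is transitive on $G$, so it is a locally trivial bundle. Rescale $\tau$ so that $\tau e=v$. Then the fiber becomes the product of an open disc (the choice of $P$) and an affine plane (the choice of $\tau$). By Proposition \ref{planes}, the composition $E^+ \to T \to G$ is therefore a homotopy equivalence. It is enough to show that $E^0$ lies in $E^+$ and is mapped homeomorphically onto the connected manifold $G$.

By diagonalizing $n$, we can write every frame of $\Pi_u$ as
$$\tau=(ve^\top+ev^\top)/\sqrt2, \qquad n=(ee^\top-vv^\top)/\sqrt2$$
for an orthonormal basis $(e,v)$ of $u^\perp$, unique up to a common sign. The pair $\pm(e,v)$ also determines $\pm u$, so these formulas give a homeomorphism $G \to E^0$. The point $P=(uu^\top+vv^\top)/2 \in \Pi_u$ has kernel $\R e$ and satisfies (\ref{mult}). For its normal basis we can take $a=v/\sqrt2$, $b=u/\sqrt2$, $c=e$. Then $n$ has coordinates $(\zeta,r,s)=(-\sqrt2,\,0,\,1/\sqrt2)$, and $\delta(n)=2>0$. Finally $\tau e=v/\sqrt2$, so this framed plane is mapped to $\pm(e,v)$.
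\end{proof}

\subsection{Proof of Theorem \ref{struct}}

By Propositions \ref{planes} and \ref{model}, $E^+$ is the connected component of $E_2$ containing the $O(2)$-invariant set $E^0$. Hence $E^+$ and $E^-$ are $O(2)$-invariant. Put
$$N=E^+/O(2), \qquad Z=\{A \in W^k : \Pi_A \in N\}.$$
A system with an $m$-dimensional flat has rank $5-m$, so by Lemma \ref{calabi} the systems in $Y$ have rank $3$, $4$ or $5$. Those of rank $3$ form a closed subset of $Y$, and $Z$ is closed in this subset.

1. Filter $Y \sm Z$ by the closed conditions $\operatorname{rank}A \le j$, $j=3,4,5$. The successive differences correspond to $E^-$, $E_1$ and $E_0$. They are negligible by Propositions \ref{lines}, \ref{planes} and Lemma \ref{transfer}, so $Y \sm Z$ is negligible by (N1).

2. A plane in $N$ meets the interior of $C$, by (C2) and the inequality $h_P(n)>0$. Hence all nearby planes are admissible. Since $N$ is open among admissible planes, it is open among all planes in $\Aff$. Therefore $Z$ is open among the maps of rank $3$.

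3. Compare the homotopy sequences of the principal $O(2)$-bundles $E^0 \to \RP^2$ and $E^+ \to N$. By Proposition \ref{model}, the inclusion of manifolds $\RP^2 \subset N$ is a homotopy equivalence. As $Z \to N$ is a locally trivial bundle, the part of $Z$ lying over $\RP^2$ is included in $Z$ as a homotopy equivalence too. This part consists of the systems $B \circ f_u$ with $B:\R^3 \to \R^k$ linear and injective, the pair $(u,B)$ being unique up to a common sign. Gram--Schmidt orthogonalization commutes with $B \mapsto -B$, and so gives a deformation retraction of this part onto $M_k$. \qed

\section{Concluding remarks}

{\bf 1. Torsion.} The integral homology of the semialgebraic set $X_k$ is finitely generated. By Theorem \ref{main} its Betti numbers modulo any odd prime are the rational ones, so it has no odd torsion. The argument does not determine the $2$-torsion, since it relies on the acyclicity of $\RP^2$.
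\medskip

{\bf 2. The meaning of $Z$.} A non-resultant system $A$ of rank $3$ maps $\RP^2$ to the unit sphere in the image of $A$. The set $Z$ consists of exactly those systems for which this map has non-zero degree modulo $2$. Indeed, $N$ is connected, and $-u$ is a regular value of $f_u$ with a single preimage. For $A \in U$ the map is null-homotopic. In $E^-$ we can decrease $s$ to $0$; then $h_P$ vanishes on $\ker A$, so the non-negative form $\langle e,x\rangle^2$ is a linear combination of the forms of the system, and the map is not onto.

This degree is the invariant used in \cite[Example 1]{Vas} to distinguish the two components of $X_3$. Theorem \ref{struct} shows that the component of odd degree is homotopy equivalent to $M_3 \cong S^2 \times SO(3)$.

\begin{thebibliography}{9}

\bibitem{Barv} A.~Barvinok, {\em A Course in Convexity}, Graduate Studies in Mathematics 54, Amer. Math. Soc., Providence, RI, 2002.

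\bibitem{Bre} G.~E.~Bredon, {\em Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, New York, 1997.

\bibitem{Cal} E.~Calabi, {\em Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. 15 (1964), 844--846.

\bibitem{Fin} P.~Finsler, {\em \"Uber das Vorkommen definiter und semidefiniter Formen in Scharen quadratischer Formen}, Comment. Math. Helv. 9 (1936/37), 188--192.

\bibitem{Vas} V.~A.~Vassiliev, {\em Homology groups of spaces of non-resultant quadratic polynomial systems in $\R^3$}, Izv. Math. 80:4 (2016), 791--810; arXiv:1412.8194.

\bibitem{orcom} V.~A.~Vassiliev, {\em Rational homology of the order complex of zero sets of homogeneous quadratic polynomial systems in $\R^3$}, Proc. Steklov Inst. Math. 290:1 (2015), 197--209.

\end{thebibliography}

\end{document}
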